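\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\EQ}{\mathbf E^{\mathbf Q}}
\newcommand{\D}{D^{(\nu)}_{0+*}}
\newcommand{\Go}{G^{\mathrm{odd}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Fisher--KPP Equations of Caputo Type]{The Bramson Shift for Generalised Fractional Fisher--KPP Equations of Caputo Type}
\author{Claude}
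\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35K57, 35B40, 35C07, 60H30, 60J80}
\keywords{Fisher--KPP equation, Generalised derivatives of Caputo type, Travelling wave, Logarithmic delay, Subordinator, Stopping time.}

\begin{abstract}
We find the position and the shape of the invasion front for the Fisher--KPP equation in $\R^d$ with a Caputo type derivative in time. Every non-zero solution with compactly supported initial datum converges, uniformly in space, to a travelling wave placed at distance $ct-\frac{d+2}{2\lambda}\log t$ from the origin, up to an explicit shift depending on the direction. The result covers the Caputo derivative of every order in $(0,1)$, as well as tempered and distributed order derivatives. The proof is based on the stochastic representation of the solution by a Markov process in space-time.
\end{abstract}
\maketitle

\section{Introduction}

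This article describes the large time behaviour of the solutions to
\begin{align}\nonumber
\D u(t,x)&=\Delta u(t,x)+f(u(t,x)), &&(t,x)\in(0,\infty)\times\R^d,\\
u(0,x)&=u_0(x), &&x\in\R^d.\label{KPP}
\end{align}
Here $\D$ is the Caputo type derivative in $t$ associated with a L\'evy measure $\nu$, the reaction $f$ is of KPP type with $f'(0)=1$ (for instance $f(u)=u-u^2$), and $u_0:\R^d\to[0,1]$ has compact support. When $\D$ is the Caputo derivative of order $\beta\in(0,1)$, problem \eqref{KPP} is the \emph{time-fractional Fisher--KPP equation}, a model for growth and saturation in a subdiffusive medium.

For the ordinary time derivative the theory goes back to \cite{KPP}. Bramson \cite{Br1,Br2} proved that for $d=1$ the solution approaches the slowest travelling wave in the frame $2t-\frac32\log t$. Analytical proofs were given in \cite{HNRR,NRR}. In $\R^d$ the delay is $\frac{d+2}{2}\log t$, as shown by G\"artner \cite{Gar} (see also \cite{Duc}), and the convergence to a wave with a direction-dependent shift is due to Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. There are analogous results for equations which are non-local in space \cite{Gra,Roq} and for branching random walks \cite{Aid}. In all these works the evolution is Markovian in time.

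Much less is known for equations with memory. Fundamental solutions of time-fractional equations with a linear reaction were studied in \cite{DPVV}, and the slow motion of layers for a bistable reaction in \cite{CFL}. The spreading speed, that is, the position of the front up to $o(t)$, belongs to the theory of integral equations of Diekmann \cite{Die} and Thieme \cite{Thi}, and to its probabilistic counterpart \cite{Big}. We do not claim it as new. The closest work is that of Ishii \cite{Ish}, who treats the Caputo derivative for $d=1$. He constructs \emph{asymptotic travelling waves} by monotone iteration, takes as a working hypothesis that solutions approach such a wave, and tests it numerically. Because of the memory of the initial datum, these waves do not solve \eqref{KPP}. To the best of our knowledge, neither the convergence to a wave nor the logarithmic delay has been proved for any order $\beta<1$, even for $d=1$.

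We prove both, in all dimensions and for a general class of measures $\nu$. Let $\Phi$ be the Laplace exponent of $\nu$ and define $c$ and $\lambda$ by
\begin{equation}\label{speed}
c:=\min_{\theta>0}\frac{\Phi^{-1}(1+\theta^2)}{\theta}=\frac{\Phi^{-1}(1+\lambda^2)}{\lambda}.
\end{equation}
There is a wave $\varphi$ of speed $c$ with $\varphi(\xi)\sim\xi e^{-\lambda\xi}$ as $\xi\to\infty$ (see Proposition \ref{wave}), and our main result is
\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(t,x)-\varphi\Big(|x|-ct+\frac{d+2}{2\lambda}\log t-\frac1\lambda\log A\Big(\frac{x}{|x|}\Big)\Big)\Big|=0
\end{equation}
(see Theorem \ref{MThm}). The function $A$ is continuous and positive on the unit sphere, and it is given by formula \eqref{Adef}. For the Caputo derivative of order $\beta$,
\[
\lambda=\sqrt{\frac{\beta}{2-\beta}},\qquad c=\Big(\frac{2}{2-\beta}\Big)^{1/\beta}\sqrt{\frac{2-\beta}{\beta}} .
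\]
We also treat step-like data on the line (see Theorem \ref{step}). This gives the convergence in law of the rightmost particle of a branching subdiffusion (see Example \ref{branch}).

Our starting point is the idea of Hern\'andez-Hern\'andez, Kolokoltsov and Toniazzi \cite{HKT}, following \cite{Kol}. The operator $-\D$ generates a decreasing process stopped at $0$, so that \eqref{KPP} is a Dirichlet problem for a Markov process in space-time. In \cite{HKT} this is used to prove well-posedness. We apply to the same process an exponential change of measure, a time reversal, and stopping at the boundary of a moving region. In the moving frame, the solution becomes the potential of a source (the initial datum) minus a sink (the non-linear term). Time reversal identifies the sink with the law of a killed process, and shows that it has the mass of the source and a finite first moment. The behaviour ahead of the front is then read from the odd part of the free Green function. Thus no semigroup and no Dirichlet heat kernel is needed.

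Three further ideas are borrowed. Matching with the wave at a distance from the front which is a small power of $t$ below $\sqrt t$ follows the strategy of Nolen, Roquejoffre and Ryzhik \cite{NRR}. Relations between exponential moments of the initial datum and of the non-linear term were used for the classical equation by Berestycki, Brunet and Derrida \cite{BBD}. Ballot estimates have been a standard tool in this subject since \cite{Br1}.

Section \ref{s2} contains the assumptions and the probabilistic tools, and Section \ref{s3} constructs the wave. Section \ref{s4} gives the asymptotics ahead of the front, and Section \ref{s5} proves the convergence. Two technical proofs are placed in the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}
The letters $C$ and $\delta$ denote large and small positive constants which may change from line to line. They may depend on $d,\nu,f,u_0$, but not on the direction $\omega\in\mathbb S^{d-1}$ or on the parameter $\eps$ of Section \ref{s4}. A quantity depending on a large parameter $T$ is \emph{negligible} if it is $O(\exp(-T^\delta))$, uniformly in the other variables. Stochastic processes are indexed by $s$ or $r$, and $t$ is the time variable of the equation.

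\subsection{Generalised fractional operators of Caputo type}
We assume the following.
\begin{quote}
\textbf{(H0)} $\nu$ is a measure on $(0,\infty)$ with $\int\min\{1,r\}\,\nu(dr)<\infty$, and $\nu(dr)\ge\delta r^{-1-\beta}dr$ on $(0,1)$ for some $\beta\in(0,1)$.

\textbf{(H1)} $f\in C^2([0,1])$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $f'\le f'(0)=1$.

\textbf{(H2)} $u_0:\R^d\to[0,1]$ is Borel, has compact support, and $\int u_0\,dx>0$.
\end{quote}
We extend $f$ by zero outside $[0,1]$ and denote its Lipschitz constant by $K$. The function $n(u):=u-f(u)$ satisfies $0\le n(u)\le\min\{u,Cu^2\}$ on $[0,1]$. Put $\bar\nu(t):=\nu([t,\infty))$ and $\Phi(\mu):=\int(1-e^{-\mu r})\nu(dr)$. The \emph{Caputo type operator} is
\[
-\D g(t):=\int_{(0,t)}\big(g(t-r)-g(t)\big)\nu(dr)+\big(g(0)-g(t)\big)\bar\nu(t).
\]

\subsubsection{Special cases}
The measure $\nu(dr)=\beta r^{-1-\beta}dr/\Gamma(1-\beta)$ gives the Caputo derivative of order $\beta$, and then $\Phi(\mu)=\mu^\beta$. Multiplying it by $e^{-ar}$, $a>0$, gives the tempered derivative. Integrating it against a non-zero finite measure in $\beta\in(0,1)$ gives the multi-term and distributed order derivatives. All these satisfy (H0).

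\subsubsection{Probabilistic interpretation and basic results}
Let $S$ be the driftless subordinator with Laplace exponent $\Phi$, and let $B$ be an independent Brownian motion generated by $\Delta$. For a starting point $(t,x)$ define
\[
X_s:=(t-S_s,\,x+B_s),\qquad \tau:=\inf\{s\ge0:S_s\ge t\}.
\]
By (H0), $S$ is strictly increasing and $\Phi$ is unbounded. Hence $\tau$ is continuous in $t$. It has all exponential moments, because $\PP(\tau>s)\le e^{\mu t-s\Phi(\mu)}$ for every $\mu>0$. A driftless subordinator satisfies $S_{\tau-}<t<S_\tau$ a.s.\ for each $t>0$ \cite[Chapter III, Proposition 2 and Theorem 4]{Ber}. So the compensation formula gives, for every predictable process $V\ge0$,
\begin{equation}\label{comp}
\E[V_\tau]=\E\int_0^\tau V_s\,\bar\nu(t-S_s)\,ds .
\end{equation}

\begin{definition}
A Borel function $u$ on $\R\times\R^d$, bounded on $\{t\le T\}$ for each $T$, is a \emph{generalised solution} to \eqref{KPP} if $u(t,x)=u_0(x)$ for $t\le0$ and
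\begin{equation}\label{mild}
u(t,x)=\E\Big[u_0(x+B_\tau)+\int_0^\tau f(u(X_s))\,ds\Big],\qquad t>0.
\end{equation}
\end{definition}
This is the integral equation used in \cite[Section 5]{HKT}. For the Caputo derivative it is the usual mild formulation. The next result is proved in Appendix \ref{appA}.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(i)] Let $w,h,q$ be Borel functions, bounded on $\{t\le T\}$ for each $T$, with $w(t,x)=\E[w(X_\tau)+\int_0^\tau h(X_s)ds]$ for all $t>0$ and $x\in\R^d$. Then, for every stopping time $\sigma\le\tau$,
\begin{equation}\label{FK}
w(t,x)=\E\Big[e^{\int_0^\sigma q(X_r)dr}w(X_\sigma)+\int_0^\sigma e^{\int_0^sq(X_r)dr}(h-qw)(X_s)\,ds\Big].
\end{equation}
\item[(ii)] For each Borel $u_0:\R^d\to[0,1]$ with $\int u_0\,dx>0$ there is a unique generalised solution $u$. On $\{t>0\}$ it is continuous and $0<u\le1$. It is non-decreasing with respect to $u_0$.
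\end{enumerate}
\end{proposition}

\subsection{The critical speed and a change of measure}
Since $\Phi^{-1}$ is convex and vanishes at $0$, we have $\Phi^{-1}(1+\theta^2)\ge(1+\theta^2)\Phi^{-1}(1)$. So the minimum in \eqref{speed} is attained. The function
\[
\chi(\theta):=1+\theta^2-\Phi(c\theta),\qquad\theta>0,
\]
is non-negative, has $\chi''\ge2$, and vanishes at $\lambda$. Thus $\lambda$ is unique, $\chi'(\lambda)=0$, and $\chi>0$ elsewhere. With $m:=\Phi'(c\lambda)$ we get $cm=2\lambda$.

Fix $\omega\in\mathbb S^{d-1}$. We use the moving coordinates, and their increments along $X$,
\[
\xi:=\omega\cdot x-ct,\quad y:=x-(\omega\cdot x)\omega,\qquad Z_s:=\omega\cdot B_s+cS_s,\quad Y_s:=B_s-(\omega\cdot B_s)\omega .
\]
As $\chi(\lambda)=0$, the process $e^{s-\lambda Z_s}$ is a martingale. Let $\Q$ be the measure with this density with respect to $\PP$ on the events up to time $s$. Under $\Q$, $S$ is a subordinator with L\'evy measure $e^{-c\lambda r}\nu(dr)$ and mean $ms$, and $B$ is an independent Brownian motion with drift $-2\lambda\omega$. Hence $Z$ is centred. For a stopping time $\sigma\le\tau$ and a Borel function $g\ge0$,
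\begin{equation}\label{tilt}
\E\big[e^\sigma g(X_\sigma)\big]=e^{-\lambda\xi}\,\EQ\big[(e^{\lambda\xi}g)(X_\sigma)\big],
\end{equation}
and one may insert on both sides a non-negative factor known at time $\sigma$.

Let $V_s$ be any of $Z_s$, $Y_s$ and $S_s-ms$. Under $\Q$ these are centred L\'evy processes with small exponential moments, so Doob's inequality gives
\begin{equation}\label{conc}
\Q\Big(\sup_{r\le s}|V_r|\ge a\Big)\le C\exp\big(-\delta\min\{a,a^2/s\}\big),\qquad a,s>0.
\end{equation}
We also need the ballot estimate, valid for every centred random walk with finite positive variance (see \cite{Koz}, and \cite[Section 2]{Aid}):
\begin{equation}\label{ballot}
\Q\big(Z_j\le a\text{ for }j=1,\dots,k\big)\le C(1+a)k^{-1/2},\qquad a\ge0,\ k\in\mathbb N .
\end{equation}

\section{The travelling wave}\label{s3}

Under $\PP$ the generator of $Z$ is
\[
\mathcal Lg(\xi):=g''(\xi)+\int_0^\infty\big(g(\xi+cr)-g(\xi)\big)\nu(dr).
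\]
It involves only the values of $g$ near $\xi$ and to the right of $\xi$. We have $(\mathcal L+1)e^{-\theta\xi}=\chi(\theta)e^{-\theta\xi}$, and differentiation in $\theta$ gives $(\mathcal L+1)(\xi e^{-\lambda\xi})=0$. The following construction is the classical monotone iteration (compare \cite{Ish}). We include it because we need the exact decay at the critical speed.

\begin{proposition}\label{wave}
Assume (H0) and (H1). There is a non-increasing $\varphi:\R\to(0,1]$, of class $C^2$ with bounded derivatives, such that
\[
\mathcal L\varphi+f(\varphi)=0,\qquad\varphi(-\infty)=1,\qquad\lim_{\xi\to\infty}\frac{\varphi(\xi)}{\xi e^{-\lambda\xi}}=1.
\]
\end{proposition}
\begin{proof}
Let $\mathcal Rg(\xi):=\E\int_0^\infty e^{-Ks}g(\xi+Z_s)ds$ and $\mathcal Tg:=\mathcal R(Kg+f(g))$. The map $\mathcal T$ preserves order, and it preserves the class of non-increasing functions. Owing to the Brownian part of $Z$, $\mathcal R$ is a convolution with an integrable kernel whose derivative is integrable. If $g$ is bounded and $g'$ is bounded and Lipschitz, then Dynkin's formula and a mollification give $g=\mathcal R(Kg-\mathcal Lg)$, that is, $\mathcal Tg-g=\mathcal R(\mathcal Lg+f(g))$.

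Put $C_0:=e\lambda$. Let $\bar\varphi(\xi):=1$ for $\xi\le1/\lambda$ and $\bar\varphi(\xi):=C_0\xi e^{-\lambda\xi}$ for $\xi\ge1/\lambda$. This function is non-increasing and has a Lipschitz derivative. To the right of $1/\lambda$ we have $\mathcal L\bar\varphi+f(\bar\varphi)=-n(\bar\varphi)\le0$. To the left we have $\mathcal L\bar\varphi\le0=f(\bar\varphi)$. So $\mathcal T\bar\varphi\le\bar\varphi$.

For $\xi_1\ge1/\lambda$ and $z:=\xi-\xi_1$, let $\psi(\xi):=0$ if $z\le0$, and
\[
\psi(\xi):=C_0e^{-\lambda\xi}\Big(z-\frac2\lambda\big(1-e^{-\lambda z/2}\big)\Big)\quad\text{if }z\ge0 .
\]
Then $0\le\psi\le\bar\varphi$ and $\psi'$ is Lipschitz. For $z<0$ we have $\mathcal L\psi\ge0=f(\psi)$. For $z>0$,
\[
\mathcal L\psi+f(\psi)\ge\frac{2C_0}{\lambda}\,\chi\Big(\frac{3\lambda}2\Big)e^{-\lambda\xi_1}e^{-3\lambda z/2}-Ce^{-2\lambda\xi_1}z^2e^{-2\lambda z},
\]
which is non-negative once $\xi_1$ is large. So $\mathcal T\psi\ge\psi$.

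The iterates $\mathcal T^j\bar\varphi$ therefore decrease to a non-increasing fixed point $\varphi$ with $\psi\le\varphi\le\bar\varphi$. Since $\mathcal R$ gains one derivative, $\varphi$ is $C^2$ with bounded derivatives, and it solves $\mathcal L\varphi+f(\varphi)=0$. Letting $\xi\to-\infty$ in $\varphi=\mathcal T\varphi$ gives $f(\varphi(-\infty))=0$, so $\varphi(-\infty)=1$. Finally $\varphi\sim C_0\xi e^{-\lambda\xi}$, and a translation replaces $C_0$ by $1$.
\end{proof}

By Dynkin's formula, each function $U(t,x)=\varphi(\omega\cdot x-ct-a)$, $a\in\R$, satisfies
\begin{equation}\label{waveeq}
U(t,x)=\E\Big[U(X_\tau)+\int_0^\tau f(U(X_s))\,ds\Big].
\end{equation}

\section{Generalised Fisher--KPP equation: Ahead of the front}\label{s4}

In this section (H0)--(H2) hold and $u$ is the generalised solution to \eqref{KPP}. For $t>0$ define
\[
v:=e^{\lambda\xi}u,\qquad J:=\bar\nu(t)e^{\lambda\xi}u_0(x),\qquad N:=e^{\lambda\xi}n(u),
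\]
and set these three functions equal to zero for $t\le0$. Integrals with no stated domain are taken over $(0,\infty)\times\R^d$ with respect to $dt\,dx$. For $\eps\in(0,1]$, the superscript $\eps$ refers to the initial datum $\eps u_0$. By (H2), uniformly in $\omega$,
\begin{equation}\label{Jmom}
\int J\ge\delta,\qquad\int e^{\delta(t+|\xi|)}J\le C,\qquad J\le Ce^{-\lambda|\xi|}\ \text{ for }t\ge1 .
\end{equation}

\subsection{Stochastic representation in the moving frame}

\begin{lemma}\label{apriori}
For $t>0$ we have
\begin{gather}
v(t,x)=\EQ\int_0^\infty(J-N)(X_s)\,ds,\label{repr}\\
e^{\lambda\xi}\,\E\big[e^\tau u_0(x+B_\tau);\,\tau\le s\big]\le Ce^{-c\lambda t+(1+\lambda^2)s},\qquad s>0,\label{early}\\
u^\eps\le C\eps e^{-\lambda(|x|-ct)},\qquad v^\eps\le C\eps,\label{upper}\\
N^\eps\le Ce^{-\lambda|\xi|/2}\sqrt{u},\qquad\int_{\R^d}\sqrt{u(t,x)}\,dx\le C(1+t)^d.\label{Nbound}
\end{gather}
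\end{lemma}
\begin{proof}
Formula \eqref{FK} with $q=1$ gives
\begin{equation}\label{lin}
u(t,x)=\E\big[e^\tau u_0(x+B_\tau)\big]-\E\int_0^\tau e^sn(u(X_s))\,ds .
\end{equation}
Applying \eqref{comp} to the first term, and then \eqref{tilt}, we get \eqref{repr}. Since $u_0(x)\le Ce^{-\lambda\omega\cdot x}$ and $B$ is independent of $\tau$,
\[
\E\big[e^\tau u_0(x+B_\tau)\,\big|\,\tau\big]\le Ce^{-\lambda\omega\cdot x}e^{(1+\lambda^2)\tau}.
\]
This gives \eqref{early}. As $1+\lambda^2=\Phi(c\lambda)$,
\[
\E e^{(1+\lambda^2)\tau}=1+\Phi(c\lambda)\,\EQ\int_0^\infty e^{c\lambda S_s}\mathbf 1(S_s<t)\,ds\le Ce^{c\lambda t},
\]
because the expected time spent by $S$ in an interval of length one is bounded. So \eqref{lin}, applied to $u^\eps$, gives $v^\eps\le C\eps$ for every $\omega$. The choice $\omega=x/|x|$ completes \eqref{upper}.

For $\xi\le0$ we have $N^\eps\le e^{\lambda\xi}u^\eps$. For $\xi\ge0$ we have $N^\eps\le Cv^\eps u^\eps\le Cu^\eps$ and $u^\eps\le Ce^{-\lambda\xi}$. Since $u^\eps\le u\le1$, the first bound in \eqref{Nbound} follows. The second follows from $u\le1$ and \eqref{upper}.
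\end{proof}

\subsection{The non-linear term as a killing distribution}

\begin{proposition}\label{sink}
We have $\int N^\eps=\eps\int J$. Moreover, for all large $T$, uniformly in $\eps$ and $\omega$,
\begin{equation}\label{tail}
\int_{\{t\ge T\}}(1+|\xi|)N^\eps\le C\eps T^{-1/4}+C\exp(-T^\delta).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step a)} Time reversal. Let $k:=n(u^\eps)/u^\eps\in[0,1]$ on $\{t>0\}$, and $k:=0$ elsewhere, so that $N^\eps=kv^\eps$. Using \eqref{FK} with $q=1-k$, and then \eqref{comp} and \eqref{tilt}, we obtain
\[
v^\eps(t,x)=\EQ\int_0^\infty e^{-\int_0^sk(X_r)dr}\,\eps J(X_s)\,ds .
\]
Let $X^*_s:=(t_0+S_s,x_0-B_s)$, where $(S,B)$ has law $\Q$ and $(t_0,x_0)$ is independent and distributed according to the finite measure $\eps J\,dt\,dx$. Kill $X^*$ at rate $k(X^*_s)$, and denote the killing time by $\zeta$. We write $\mathbb P$ and $\mathbb E$ for the resulting finite measure and its integral. For fixed $s$, the increments of a L\'evy process reversed from time $s$ have the law of the process \cite[Chapter II, Lemma 2]{Ber}. Together with the translation invariance of Lebesgue measure, this gives for Borel $g\ge0$
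\begin{equation}\label{dual}
\int gv^\eps=\mathbb E\int_0^\zeta g(X^*_s)\,ds,\qquad\int gN^\eps=\mathbb E\big[g(X^*_\zeta);\,\zeta<\infty\big].
\end{equation}
The $\xi$-coordinate of $X^*_s$ is $\xi_0-Z_s$, where $\xi_0:=\omega\cdot x_0-ct_0$.

\emph{Step b)} Survival. Put $L:=T^{1/8}$ and $s_0:=T/(4m)$, and consider the events
\begin{align*}
E_1&:=\{t_0+S_{s_0}\ge T\},\\
E_2&:=\{\text{there is no unit interval in $[0,s_0]$ on which }\xi_0-Z_s<-L\},\\
E_3&:=\{\zeta>s_0\}\setminus(E_1\cup E_2).
\end{align*}
Their union contains the event $E$ that either $\zeta=\infty$ or $t_0+S_\zeta\ge T$.

By \eqref{Jmom} and \eqref{conc}, $\mathbb P(E_1)$ is negligible. On $E_2$ there are two possibilities. Either $Z_j\le|\xi_0|+2L$ for all integers $j\le s_0-1$, or $Z$ drops by at least $L$ within one unit of time after the first integer at which this fails. By \eqref{ballot}, \eqref{conc} and \eqref{Jmom}, $\mathbb P(E_2)\le C\eps LT^{-1/2}$.

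On $E_3$ the process spends at least one unit of time in $\{t<T,\ \xi<-L\}$ before it is killed. By \eqref{dual} and \eqref{Nbound},
\[
\mathbb P(E_3)\le\int_{\{t<T,\,\xi<-L\}}v^\eps\le Ce^{-\lambda L}T^{d+1}.
\]
Hence $\mathbb P(E)\le C\eps T^{-3/8}+C\exp(-T^\delta)$.

\emph{Step c)} Conclusion. Letting $T\to\infty$ shows that $\mathbb P(\zeta=\infty)=0$, so \eqref{dual} gives $\int N^\eps=\eps\int J$. The integral of $(1+|\xi|)N^\eps$ over $\{T\le t\le2T,\ |\xi|\le L\}$ is at most $(1+L)\mathbb P(E)$. Its integral over $\{T\le t\le 2T,\ |\xi|>L\}$ is negligible by \eqref{Nbound}. Summation over dyadic intervals gives \eqref{tail}.
\end{proof}

\subsection{Asymptotics ahead of the front}

Let $G(r,\eta,w)$, with $r>0$, $\eta\in\R$ and $w\in\omega^\perp$, be the density of the measure
\[
\int_1^\infty\Q\big((S_s,Z_s,Y_s)\in\cdot\,\big)\,ds .
\]
It depends on $w$ only through $|w|$, and it does not depend on $\omega$. Define
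\[
\Go(r;\xi,\eta,w):=G(r,\eta-\xi,w)-G(r,\eta+\xi,w),\qquad
\kappa:=\Big(\frac m{4\pi}\Big)^{d/2}\Big(\frac2{\chi''(\lambda)}\Big)^{3/2}.
\]
The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{green}
The density $G$ exists and has a continuous version. For $r\ge1$ and $\xi\ge1$,
\begin{equation}\label{Gbound}
|\Go(r;\xi,\eta,w)|\le C(1+|\eta|)\,\xi\,r^{-(d+2)/2}.
\end{equation}
There is $\kappa'\in\R$ such that, if $r_j\to\infty$, $\eta_j\to\eta$, $\xi_j\ge1$ and $\xi_j+|w_j|=o(\sqrt{r_j})$, then
\begin{equation}\label{Glim}
\xi_j^{-1}r_j^{(d+2)/2}\,\Go(r_j;\xi_j,\eta_j,w_j)\to\kappa\eta+\kappa'.
\end{equation}
\end{lemma}

By \eqref{Jmom}, \eqref{Nbound} and \eqref{tail}, the integral
\begin{equation}\label{Adef}
A(\omega):=\kappa\int_0^\infty\!\!\int_{\R^d}(\omega\cdot x-ct)\,e^{\lambda(\omega\cdot x-ct)}\Big(\bar\nu(t)u_0(x)-u(t,x)+f(u(t,x))\Big)\,dx\,dt
\end{equation}
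converges absolutely, and its tail in $t$ is small uniformly in $\omega$. For $t\le T$,
\begin{equation}\label{dom}
(1+|\xi|)|J-N|\le C\big(\bar\nu(t)u_0(x)+\sqrt{u(t,x)}\big),
\end{equation}
and the right-hand side is integrable on $(0,T)\times\R^d$. So $A$ is continuous. From now on $\gamma:=1/(12(d+2))$, and we write $v(t,\xi,y)$ for $v$ in the moving coordinates.

\begin{theorem}\label{edge}
\begin{enumerate}
\item[(i)] Let $\rho(t)\to0$. As $t\to\infty$,
\[
v(t,\xi,y)=\big(A(\omega)+o(1)\big)\,\xi\,t^{-(d+2)/2},
\]
uniformly in $\omega\in\mathbb S^{d-1}$, $t^{1/2-\gamma}\le\xi\le\rho(t)\sqrt t$ and $|y|\le\rho(t)\sqrt t$.
\item[(ii)] $\min_\omega A(\omega)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $F:=J-N$ and $r_0:=t^{1-3\gamma}$. We apply \eqref{repr} at the two points $(t,\pm\xi,y)$.

\emph{Step a)} The part of the integral \eqref{repr} where $S_s\le r_0$ or $s\le1$ is negligible at both points. Indeed, if $S_s\le r_0$, then the time coordinate of $X_s$ exceeds $1$. So \eqref{Jmom} and \eqref{Nbound} give
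\[
|F(X_s)|\le Ce^{-\lambda|\pm\xi+Z_s|/2}.
\]
For $s\ge2r_0/m$ we have $\Q(S_s\le r_0)\le Ce^{-\delta s}$. For $s\le2r_0/m$ the expectation of the last display is at most $Ce^{-\lambda\xi/4}+C\Q(|Z_s|\ge\xi/2)$. This is negligible by \eqref{conc}, because $\xi^2/r_0\ge t^\gamma$.

It remains to consider $s\le1$ with $S_s>r_0$. There $N$ contributes at most $C\Q(S_1>r_0)$. By \eqref{comp} and \eqref{tilt}, $\EQ\int_0^1J(X_s)ds$ is the left-hand side of \eqref{early} with $s=1$. Both terms are negligible.

\emph{Step b)} Since $u\le1$, we have $v(t,-\xi,y)\le e^{-\lambda\xi}$, which is negligible. Subtracting the two representations, we find that up to a negligible error
\begin{equation}\label{odd}
v(t,\xi,y)=\int_0^{t-r_0}\!\!\int_\R\int_{\omega^\perp}\Go(t-t';\xi,\eta,y'-y)\,F(t',\eta,y')\,dy'\,d\eta\,dt'.
\end{equation}
Divide \eqref{odd} by $\xi t^{-(d+2)/2}$ and fix a large $T$. By \eqref{Gbound}, \eqref{Jmom} and \eqref{tail}, the range $t/2\le t'\le t-r_0$ contributes at most
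\[
C(t/r_0)^{(d+2)/2}t^{-1/4}=Ct^{-1/8},
\]
and the range $T\le t'\le t/2$ contributes at most $CT^{-1/4}$.

For the range $t'\le T$, take any admissible sequence $(t_j,\xi_j,y_j,\omega_j)$ with $t_j\to\infty$ and $\omega_j\to\omega$, and write the integral in the original variables $(t',x')$. By \eqref{Gbound}, \eqref{Glim} and \eqref{dom}, dominated convergence shows that this contribution tends to $\int_{\{t\le T\}}(\kappa\xi+\kappa')F$. Now let $T\to\infty$. Since $\int F=0$ by Proposition \ref{sink}, the limit is $\kappa\int\xi F=A(\omega)$. The compactness of the sphere and the continuity of $A$ give the uniformity.

(ii) Let $A^\eps$ be the function \eqref{Adef} for the datum $\eps u_0$. As $u\ge u^\eps$, part (i) gives $A\ge A^\eps$. By \eqref{Jmom} there is $R>0$ with $\int(\xi+R)J\ge1$ for all $\omega$. Since $\eps J$ and $N^\eps$ have the same mass,
\[
\kappa^{-1}A^\eps(\omega)=\int(\xi+R)(\eps J-N^\eps)\ge\eps-\int(\xi+R)_+N^\eps .
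\]
By \eqref{upper}, $N^\eps\le Cv^\eps u^\eps\le C\eps^2e^{-\lambda(|x|-ct)}$. Also $\xi\le|x|-ct$. So the part of the last integral with $t\le T$ is at most $C\eps^2T^d$. The remaining part is bounded by means of \eqref{tail}. With $T=\eps^{-1/(2d)}$ both parts are $o(\eps)$ as $\eps\to0$, uniformly in $\omega$. Hence $A\ge\kappa\eps/2$ for some $\eps>0$.
\end{proof}

\section{Generalised Fisher--KPP equation: Convergence to the wave}\label{s5}

\subsection{Compactly supported data}

\begin{theorem}\label{MThm}
Assume (H0), (H1) and (H2), and let $u$ be the generalised solution to \eqref{KPP}. Let $c,\lambda$ be given by \eqref{speed}, $\varphi$ by Proposition \ref{wave} and $A$ by \eqref{Adef}. Then $A$ is continuous and positive, and \eqref{main} holds.
\end{theorem}
\begin{proof}
The properties of $A$ were proved in Section \ref{s4}. Put
\[
\ell:=t^{1/2-\gamma},\qquad s_1:=t^{1-\gamma},\qquad a_t(\omega):=\frac1\lambda\log A(\omega)-\frac{d+2}{2\lambda}\log t .
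\]
On $\{|x|\ge ct+\ell\}$ both terms in \eqref{main} tend to zero uniformly, by \eqref{upper}. We treat the rest of the space in two steps.

\emph{Step a)} The region $ct-(\log t)^2\le|x|<ct+\ell$. Write $x=(ct+\xi_0)\omega$ and fix $h>0$. Keeping $t$ fixed, consider the two planar waves
\[
U^\pm(t',x'):=\varphi\big(\omega\cdot x'-ct'-a_t(\omega)\mp h\big),\qquad U^-\le U^+ .
\]
Let $w$ be either $u-U^+$ or $U^--u$. By \eqref{mild} and \eqref{waveeq}, Proposition \ref{basic}-(i) applies to $w$ with source term $qw$, where $q$ is a difference quotient of $f$. By (H1), $q\le1$. So \eqref{FK} and \eqref{tilt} give, for every stopping time $\sigma\le\tau$,
\begin{equation}\label{match}
w(t,x)\le e^{-\lambda\xi_0}\,\EQ\big[(e^{\lambda\xi}w_+)(X_\sigma)\big].
\end{equation}
Let $\sigma_0$ be the exit time of $\xi_0+Z_s$ from $(-\ell,\ell)$, and take $\sigma:=\min\{\sigma_0,s_1,\tau\}$. Let $E$ be the event on which
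\[
\sigma_0\le s_1,\qquad S_{s_1}\le t^{1-\gamma/2},\qquad\sup_{s\le s_1}|Y_s|\le t^{1/2-\gamma/4},
\]
and on which $Z$ has no jump larger than $\ell$ up to time $s_1$.

The probability $\Q(E^c)$ is negligible. Indeed, by the central limit theorem, the increment of $Z$ over a time interval of length $\ell^2$ exceeds $2\ell$ with probability at least $\delta$. There are $\lfloor t^\gamma\rfloor$ disjoint intervals of this length in $[0,s_1]$, which takes care of the first condition. The next two are covered by \eqref{conc}. Finally, jumps larger than $\ell$ occur at rate at most $Ce^{-\lambda\ell}$.

On $E$ we have $\sigma=\sigma_0$, and the time coordinate of $X_\sigma$ lies in $[t-t^{1-\gamma/2},t]$. If the $\xi$-coordinate of $X_\sigma$ is at most $-\ell$, then $e^{\lambda\xi}w_+\le e^{-\lambda\ell}$ there. Otherwise this coordinate lies in $[\ell,2\ell]$. Then Theorem \ref{edge} and Proposition \ref{wave} give, uniformly at such points,
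\[
e^{\lambda\xi}u=(1+o(1))A(\omega)\,\xi\,t^{-(d+2)/2},\qquad
e^{\lambda\xi}U^\pm=(1+o(1))e^{\pm\lambda h}A(\omega)\,\xi\,t^{-(d+2)/2}.
\]
So $w_+(X_\sigma)=0$ in this case, provided that $t$ is large.

On $E^c$ we use $w_+\le u+U^+$. Since $\varphi(\xi)\le C(1+|\xi|)e^{-\lambda\xi}$ on $\R$, the $L^2(\Q)$ norm of $(e^{\lambda\xi}U^+)(X_\sigma)$ is at most a power of $t$. Its contribution is negligible by the Cauchy--Schwarz inequality. On $\{\sigma<\tau\}$ we have $(e^{\lambda\xi}u)(X_\sigma)\le C$ by \eqref{upper}. On $\{\sigma=\tau\}$ we have $\tau\le s_1$, so by \eqref{tilt} and \eqref{early} the contribution of $u$ is at most $Ce^{-c\lambda t+(1+\lambda^2)s_1}$.

The expectation in \eqref{match} is therefore negligible, whereas $e^{-\lambda\xi_0}\le e^{\lambda(\log t)^2}$. Thus $U^--o(1)\le u\le U^++o(1)$ at $(t,x)$, uniformly in the region considered. As $\varphi$ is Lipschitz and $h$ is arbitrary, \eqref{main} holds in this region.

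\emph{Step b)} The region $|x|<\varrho(t):=ct-(\log t)^2$. The second term in \eqref{main} tends to $1$ uniformly there, and we must show that $u$ does too. Fix $h\in(0,1)$. Let $g_0:=\inf\{f(z)/z:0<z\le1-h\}>0$, and choose $W$ with $\nu((W,\infty))\le g_0/2$. Put $\varrho^+(t):=ct-\frac12(\log t)^2$. By Step a) there is $t_0>1$ such that
\begin{equation}\label{annulus}
u(t,x)\ge1-h\qquad\text{for }t\ge t_0,\quad\varrho(t)\le|x|\le\varrho^+(t).
\end{equation}
Let $t_1:=t_0+W$. Increasing $t_0$, we may assume that $\varrho(t)\le\varrho^+(t-r)$ for $t\ge t_1$ and $0\le r\le W$. Let $\delta_0>0$ be the minimum of $u$ on $\{t_0\le t\le t_1,\ |x|\le ct_1\}$.

Consider the open set $O:=\{t>t_1,\ |x|<\varrho(t),\ u<1-h\}$. Start $X$ at $(t,x)\in O$ and let $\sigma$ be its exit time from $O$. Formula \eqref{FK} with $q=f(u)/u$ gives $u(t,x)\ge\E[e^{g_0\sigma}u(X_\sigma)]$. Let $X'$ be obtained from $X$ by deleting the jumps of $S$ larger than $W$, and let $\sigma'$ be its exit time from $O$. The first deleted jump occurs at an exponential time of rate at most $g_0/2$, independent of $X'$. Keeping only the event that it occurs after $\sigma'$, we get
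\[
u(t,x)\ge\E\big[e^{g_0\sigma'/2}u(X'_{\sigma'})\big].
\]
The exit point $X'_{\sigma'}=(t',x')$ is not in $O$, and it satisfies $t'\ge t_0$ and $|x'|\le\varrho^+(t')$. If $t'>t_1$, then $u(t',x')\ge1-h$, by \eqref{annulus} and the definition of $O$. If $t'\le t_1$, then $u(t',x')\ge\delta_0$ and $S_{\sigma'}\ge t-t_1$. Let $s_2:=(2/g_0)\log(1/\delta_0)$. On the event $\{S_{s_2}<t-t_1\}$ the second case forces $\sigma'>s_2$, and then $e^{g_0\sigma'/2}\delta_0\ge1$. Consequently
\[
u(t,x)\ge(1-h)\,\PP(S_{s_2}<t-t_1),\qquad t>t_1,\quad|x|<\varrho(t),
\]
the inequality being trivial outside $O$. Letting $t\to\infty$ and then $h\to0$ completes the proof.
\end{proof}

\subsection{Step-like data}

\begin{theorem}\label{step}
Let $d=1$ and assume (H0) and (H1). Let $u_0:\R\to[0,1]$ be Borel. Suppose that $u_0$ vanishes on a right half-line and that $u_0\ge\delta_1>0$ on a left half-line $(-\infty,a_0]$. Then the number $A=A(1)$ in \eqref{Adef} is finite and positive, and
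\[
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|u(t,x)-\varphi\Big(x-ct+\frac3{2\lambda}\log t-\frac1\lambda\log A\Big)\Big|=0.
\]
\end{theorem}
\begin{proof}
Take $\omega=1$ throughout. The bound $u_0(x)\le Ce^{-\lambda x}$ still holds. So do \eqref{Jmom}, \eqref{repr}, \eqref{early} and $v^\eps\le C\eps$. The remaining bounds in \eqref{upper}, \eqref{Nbound} and \eqref{dom} are replaced by
\[
v^\eps\le e^{\lambda\xi},\qquad N^\eps\le\min\{e^{\lambda\xi},C\eps^2e^{-\lambda\xi}\},\qquad
(1+|\xi|)|J-N|\le C(1+\bar\nu(t))e^{-\lambda|\xi|/2}.
\]
As there is no transverse variable, these are integrable in $x$ on each of the sets over which we integrated in Section \ref{s4}, and they give the same estimates. Hence Proposition \ref{sink}, Theorem \ref{edge} and Step a) of the proof of Theorem \ref{MThm} apply. They give the uniform convergence on $\{x\ge ct-(\log t)^2\}$.

For every $a\le a_0$ we have $u_0\ge\delta_1\mathbf 1_{[a-1,a]}$. Theorem \ref{MThm}, applied to $\delta_1\mathbf 1_{[-1,0]}$ and translated, shows that $u\to1$ uniformly on $\{x\le ct-(\log t)^2\}$.
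\end{proof}

\begin{example}\label{branch}
Let $d=1$ and start one particle at $(t,0)$. Particles move independently as $X$, split in two at rate one, and are frozen when their time coordinate leaves $(0,\infty)$. The expected number of frozen particles is $\E e^\tau<\infty$. Let $M_t$ be the largest of their spatial positions. As in McKean's argument \cite{McK}, symmetry and conditioning on the first splitting show that $g(t,x):=\PP(M_t<x)$ solves
\[
g(t,x)=\E\Big[e^{-\tau}\mathbf 1(x+B_\tau>0)+\int_0^\tau e^{-s}g(X_s)^2\,ds\Big].
\]
By \eqref{FK} with $q=-1$, so does $1-u$, where $u$ corresponds to $f(u)=u-u^2$ and $u_0=\mathbf 1_{(-\infty,0]}$. The contraction estimate in Appendix \ref{appA} shows that there is only one solution with values in $[0,1]$. Theorem \ref{step} then gives
\[
\lim_{t\to\infty}\PP\Big(M_t-ct+\frac3{2\lambda}\log t\ge x\Big)=\varphi\Big(x-\frac1\lambda\log A\Big),\qquad x\in\R .
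\]
\end{example}

\section{Appendix}

\subsection{Proof of Proposition \ref{basic}}\label{appA}
(i) Let $M$ be the c\`adl\`ag martingale with terminal value $w(X_\tau)+\int_0^\tau h(X_s)ds$, and put $V_s:=M_s-\int_0^{s\wedge\tau}h(X_r)dr$. By the strong Markov property, $V_\sigma=w(X_\sigma)$ a.s.\ for each stopping time $\sigma\le\tau$. With $I_s:=\int_0^sq(X_r)dr$, integration by parts gives
\[
e^{I_\sigma}V_\sigma=w(t,x)+\int_0^\sigma e^{I_s}dM_s-\int_0^\sigma e^{I_s}(h-qw)(X_s)\,ds .
\]
The terminal value of $M$ has all moments and $\tau$ has all exponential moments. So the stochastic integral has mean zero, and \eqref{FK} follows.

(ii) We have $\E\int_0^\tau e^{\mu(t-S_s)}ds\le e^{\mu t}/\Phi(\mu)$. So if $\Phi(\mu)>K$, the right-hand side of \eqref{mild} is a contraction for the norm $\sup_{t>0,\,x}e^{-\mu t}|u(t,x)|$. Every generalised solution has finite norm, because $f$ is bounded. This gives existence and uniqueness.

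The function $\E u_0(x+B_\tau)$ is positive and continuous on $\{t>0\}$, since $\tau$ is positive, continuous in $t$ and independent of $B$. By dominated convergence the Picard iterates are continuous on $\{t>0\}$, and hence so is $u$. As $f\ge0$, we have $u>0$ there.

The difference $w$ of two solutions satisfies the hypothesis of (i) with $h=qw$ and $|q|\le K$. So \eqref{FK} with $\sigma=\tau$ shows that solutions are ordered as their data. Comparison with the constant solution $1$ gives $u\le1$.\qed

\subsection{Proof of Lemma \ref{green}}\label{appB}
Identify $\omega^\perp$ with $\R^{d-1}$ and write $\theta=(\theta_1,\theta')\in\R^d$. For $\Re p>-c\lambda$,
\begin{gather*}
\EQ e^{-pS_s+i\theta_1Z_s+i\theta'\cdot Y_s}=e^{-s\Psi(p,\theta)},\\
\Psi(p,\theta):=\Phi(c\lambda+p-ic\theta_1)-\Phi(c\lambda)+2i\lambda\theta_1+|\theta|^2 .
\end{gather*}
Let $|\Re p|\le c\lambda/2$ and $z:=\Im p-c\theta_1$. Since $\Re\Phi(\mu+iz)-\Phi(\mu)=\int e^{-\mu r}(1-\cos zr)\nu(dr)$, assumption (H0) gives
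\begin{equation}\label{RePsi}
\Re\Psi(p,\theta)\ge\Phi(c\lambda+\Re p)-\Phi(c\lambda)+\delta\min\{z^2,|z|^\beta\}+|\theta|^2 .
\end{equation}
The Fourier--Laplace transform of the measure defining $G$ is $e^{-\Psi}/\Psi$. By \eqref{RePsi} it is integrable in $(\Im p,\theta)$ for $\Re p=c\lambda/2$. So $G$ has the continuous version
\begin{gather*}
G(r,\eta,w)=\frac1{(2\pi)^d}\int_{\R^d}e^{-i\theta_1\eta-i\theta'\cdot w}\,\hat G(r,\theta)\,d\theta,\\
\hat G(r,\theta):=\frac1{2\pi i}\int_{\Re p=c\lambda/2}e^{pr}\,\frac{e^{-\Psi(p,\theta)}}{\Psi(p,\theta)}\,dp .
\end{gather*}

\emph{Step a)} Shifting the contour. We have $\Psi(0,0)=0$ and $\partial_p\Psi(0,0)=m>0$. So there is $p_0\in(0,c\lambda/4)$ such that, for small $\theta$, the function $\Psi(\cdot,\theta)$ has exactly one zero $p=-\Lambda(\theta)$ in $\{|p|\le2p_0\}$. This zero is simple and analytic in $\theta$. Using $cm=2\lambda$ we find
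\[
\Lambda(\theta)=\Lambda_2(\theta)+O(|\theta|^3),\qquad\Lambda_2(\theta):=\frac1m\Big(\frac{\chi''(\lambda)}2\,\theta_1^2+|\theta'|^2\Big).
\]
By \eqref{RePsi} we can choose $p_1\in(0,p_0)$, and then $\theta_0>0$, so small that the following holds for $|\theta|\le\theta_0$. The function $\Psi$ has no other zero in $\{-p_1\le\Re p\le c\lambda/2\}$, we have $|\Lambda|\le p_1/2$, and $\Re\Lambda\ge\delta|\theta|^2$. For such $\theta$ we move the contour to $\Re p=-p_1$, where $|\Psi|\ge\delta$.

For $|\theta|>\theta_0$, \eqref{RePsi} gives $\Re\Psi\ge\theta_0^2/2$ on $\{-p_2\le\Re p\le c\lambda/2\}$ for a small $p_2>0$, and we move the contour to $\Re p=-p_2$. In both cases the decay of $e^{-\Psi}$ given by \eqref{RePsi} justifies the shift and bounds the new integral. Therefore
\begin{equation}\label{Ghat}
\hat G(r,\theta)=\mathbf 1(|\theta|\le\theta_0)\,a(\theta)e^{-r\Lambda(\theta)}+O\big(e^{-\delta r-|\theta|^2}\big),
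\end{equation}
where $a(\theta):=1/\partial_p\Psi(-\Lambda(\theta),\theta)$ and $a(0)=1/m$.

\emph{Step b)} The odd part. The function $\Psi$ is even in $\theta'$, and $\overline{\Psi(p,\theta_1,\theta')}=\Psi(\bar p,-\theta_1,\theta')$. So $\Im a$ and $\Im\Lambda$ are odd in $\theta_1$, and
\[
|\Im a|\le C|\theta_1|,\qquad|\Im\Lambda|\le C|\theta_1||\theta|^2 .
\]
As $\Go$ is real and $\hat G$ is even in $\theta'$, formula \eqref{Ghat} gives
\[
\Go=\frac2{(2\pi)^d}\int_{|\theta|\le\theta_0}\sin(\theta_1\xi)\cos(\theta'\cdot w)\,e^{-r\Re\Lambda}\big(\Re a\,\sin\phi-\Im a\,\cos\phi\big)\,d\theta+O(e^{-\delta r}),
\]
where $\phi:=\theta_1\eta+r\Im\Lambda(\theta)$. The integrand is bounded by
\[
C\,\xi\,(1+|\eta|)\,\theta_1^2\,(1+r|\theta|^2)\,e^{-\delta r|\theta|^2}.
\]
Integrating this bound gives \eqref{Gbound}, the term $O(e^{-\delta r})$ being absorbed because $\xi\ge1$.

For \eqref{Glim}, substitute $\theta/\sqrt{r_j}$ for $\theta$ and use the same bound for dominated convergence. Let $\Lambda_3$ be the cubic Taylor term of $\Im\Lambda$, and let $a_1:=\partial_{\theta_1}\Im a(0)$. The limit is
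\[
\frac2{(2\pi)^d}\int_{\R^d}\theta_1\Big(\frac{\theta_1\eta+\Lambda_3(\theta)}m-a_1\theta_1\Big)e^{-\Lambda_2(\theta)}\,d\theta .
\]
This is an affine function of $\eta$. Its slope is the Gaussian integral $\frac2m(2\pi)^{-d}\int\theta_1^2e^{-\Lambda_2}d\theta$, which equals $\kappa$.\qed

\begin{thebibliography}{99}
\bibitem{Aid} A\"id\'ekon, E. (2013), \emph{Convergence in law of the minimum of a branching random walk}. Ann. Probab. 41, 1362--1426.
\bibitem{BBD} Berestycki, J., Brunet, \'E., Derrida, B. (2018), \emph{A new approach to computing the asymptotics of the position of Fisher-KPP fronts}. Europhys. Lett. 122, 10001.
\bibitem{Ber} Bertoin, J. (1996), \emph{L\'evy Processes}. Cambridge University Press.
\bibitem{Big} Biggins, J. D. (1995), \emph{The growth and spread of the general branching random walk}. Ann. Appl. Probab. 5, 1008--1024.
\bibitem{Br1} Bramson, M. (1978), \emph{Maximal displacement of branching Brownian motion}. Comm. Pure Appl. Math. 31, 531--581.
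\bibitem{Br2} Bramson, M. (1983), \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}. Mem. Amer. Math. Soc. 44, no. 285.
\bibitem{CFL} Cusseddu, D., Folino, R., L\'opez R\'ios, L. F. (2026), \emph{Slow motion for the time-fractional Allen-Cahn equation with linear and nonlinear diffusion}. arXiv:2610.04208.
\bibitem{Die} Diekmann, O. (1979), \emph{Run for your life. A note on the asymptotic speed of propagation of an epidemic}. J. Differential Equations 33, 58--73.
\bibitem{DPVV} Dipierro, S., Pellacci, B., Valdinoci, E., Verzini, G. (2021), \emph{Time-fractional equations with reaction terms: fundamental solutions and asymptotics}. Discrete Contin. Dyn. Syst. 41, 257--275.
\bibitem{Duc} Ducrot, A. (2015), \emph{On the large time behaviour of the multi-dimensional Fisher--KPP equation with compactly supported initial data}. Nonlinearity 28, 1043--1076.
\bibitem{Gar} G\"artner, J. (1982), \emph{Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities}. Math. Nachr. 105, 317--351.
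\bibitem{Gra} Graham, C. (2022), \emph{The Bramson correction for integro-differential Fisher--KPP equations}. Commun. Math. Sci. 20, 563--596.
\bibitem{HNRR} Hamel, F., Nolen, J., Roquejoffre, J.-M., Ryzhik, L. (2013), \emph{A short proof of the logarithmic Bramson correction in Fisher-KPP equations}. Netw. Heterog. Media 8, 275--289.
\bibitem{HKT} Hern\'andez-Hern\'andez, M. E., Kolokoltsov, V. N., Toniazzi, L. (2017), \emph{Generalised fractional evolution equations of Caputo type}. Chaos Solitons Fractals 102, 184--196.
\bibitem{Ish} Ishii, H. (2023), \emph{Propagating front solutions in a time-fractional Fisher-KPP equation}. arXiv:2311.15651.
\bibitem{KPP} Kolmogorov, A. N., Petrovskii, I. G., Piskunov, N. S. (1937), \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}. Bull. Univ. \'Etat Moscou, S\'er. Int. A 1, 1--25.
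\bibitem{Kol} Kolokoltsov, V. N. (2015), \emph{On fully mixed and multidimensional extensions of the Caputo and Riemann-Liouville derivatives, related Markov processes and fractional differential equations}. Fract. Calc. Appl. Anal. 18, 1039--1073.
\bibitem{Koz} Kozlov, M. V. (1976), \emph{On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment}. Theory Probab. Appl. 21, 791--804.
\bibitem{McK} McKean, H. P. (1975), \emph{Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov}. Comm. Pure Appl. Math. 28, 323--331.
\bibitem{NRR} Nolen, J., Roquejoffre, J.-M., Ryzhik, L. (2017), \emph{Convergence to a single wave in the Fisher-KPP equation}. Chinese Ann. Math. Ser. B 38, 629--646.
\bibitem{Roq} Roquejoffre, J.-M. (2024), \emph{The Dynamics of Front Propagation in Nonlocal Reaction--Diffusion Equations}. Springer.
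\bibitem{RRR} Roquejoffre, J.-M., Rossi, L., Roussier-Michon, V. (2019), \emph{Sharp large time behaviour in $N$-dimensional Fisher-KPP equations}. Discrete Contin. Dyn. Syst. 39, 7265--7290.
\bibitem{Thi} Thieme, H. R. (1979), \emph{Asymptotic estimates of the solutions of nonlinear integral equations and asymptotic speeds for the spread of populations}. J. Reine Angew. Math. 306, 94--121.
\end{thebibliography}
\end{document}
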